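\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\tr}{tr}

\title{Existence for the Skorohod oblique reflection problem\\ in rough time-dependent domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nystr\"om and \"Onskog solved the Skorohod problem with oblique reflection in time-dependent domains, for inputs with small jumps. They assumed an exterior sphere condition, continuity of the cones of reflection, a quantitative bound on their obliqueness, and the existence of good oblique projections. We replace these four assumptions by a single qualitative one: at each frozen time, a constant input has no nonconstant solution with small jumps. The projections are then supplied by degree theory. If the Euler characteristic of the domain is nonzero, the restriction on the jumps of the input disappears as well. For continuous inputs, a pointwise form of the completely-$\mathcal S$ condition suffices, and it yields weak solutions of reflected stochastic differential equations. For a spatially Lipschitz direction of reflection we obtain a necessary and sufficient condition for solvability, with no smoothness assumption on the boundary.
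\end{abstract}

\section{Introduction}

The Skorohod problem asks for a path to be kept in a domain by a correction of bounded variation, which acts only at the boundary and only in prescribed directions. For normal reflection it was solved by Tanaka \cite{Ta} in convex domains, and by Lions and Sznitman \cite{LS} and Saisho \cite{Sa} in classes of domains with exterior spheres. For oblique reflection in an orthant, with a constant direction on each face, Bernard and El Kharroubi \cite{BK} showed that solvability is equivalent to the completely-$\mathcal S$ condition. Versions of that condition were used in \cite{DW,KW,CK} to construct reflected diffusions in domains with finitely many smooth faces. In more general domains, the standard results need smooth directions, as in Dupuis and Ishii \cite{DI}, or a quantitative bound on the obliqueness, as in Costantini \cite{Co}. The lack of necessary and sufficient conditions in general domains is pointed out by Ramanan \cite{Ra}.

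Normal reflection in smooth time-dependent domains was treated by Costantini, Gobet and El Karoui \cite{CGK}. Nystr\"om and \"Onskog \cite[Theorem 1.2]{NO} extended Costantini's existence theorem for c\`adl\`ag inputs to time-dependent domains, and theirs is the result we improve. Later, Lundstr\"om and \"Onskog \cite{LO} dispensed with exterior spheres for continuous inputs, assuming a single $C^{1,2}$ direction field and Sobolev regularity in time. Garrido, Kazi-Tani and Vilches \cite{GKV} recently treated normal reflection in continuously moving prox-regular sets. For bounded domains, the geometric settings of these two papers are special cases of the one below.

We use the notation of \cite{NO}. Let $D\subset[0,T]\times\R^d$ be relatively open, with nonempty bounded sections $D_t=\{z:(t,z)\in D\}$. For $z\in\partial D_t$ let $\Gamma_t(z)\ne\{0\}$ be a closed convex cone, and put $\Gamma_t(z)=\{0\}$ for all other $z$. The set of unit vectors in $\Gamma_t(z)$ is $\Gamma^1_t(z)$. For a c\`adl\`ag $w:[0,T]\to\R^d$ we write $\Delta w_t=w_t-w_{t^-}$, and $\|w\|_{s,t}$ for the oscillation of $w$ on $[s,t]$. For $0<\delta\le\infty$, $\mathcal D^\delta$ is the set of such $w$ with $\sup_t|\Delta w_t|<\delta$. The variation of $\lambda$ up to time $t$ is $|\lambda|_t$.

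\begin{definition}\label{def}
An \emph{input} is a c\`adl\`ag $w$ with $w_0\in\ov{D_0}$. A pair $(x,\lambda)$ of c\`adl\`ag functions solves the Skorohod problem for $(D,\Gamma,w)$ if $\lambda$ has bounded variation and, for all $t$,
\[
x_t=w_t+\lambda_t\in\ov{D_t},\qquad \lambda_t=\int_{(0,t]}\gamma_s\,d|\lambda|_s,
\]
where $x_s\in\partial D_s$ and $\gamma_s\in\Gamma^1_s(x_s)$ for $d|\lambda|$-almost every $s$.
\end{definition}

\subsection*{Standing assumptions}
Throughout, we keep the following three assumptions from \cite{NO}:
\begin{gather}
l(r):=\sup_{|s-t|\le r}\ \sup_{z\in\ov{D_s}}\dist(z,D_t)\longrightarrow0\quad\text{as }r\to0,\label{l}\\
\text{no cone }\Gamma_t(z)\text{ contains a line},\label{pointed}\\
G:=\{(t,z,\gamma):z\in\partial D_t,\ \gamma\in\Gamma^1_t(z)\}\text{ is closed}.\label{closed}
\end{gather}

\subsection*{The problem with constant input}
Our main hypotheses exclude sliding along the boundary and require exterior segments. Unless stated otherwise, each named condition is imposed for all $t\in[0,T]$.
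\begin{itemize}
\item[(S)] Every Lipschitz curve $y$ in $\partial D_t$ with $\dot y\in\Gamma_t(y)$ almost everywhere is constant.
\item[(E)] There is $\rho>0$, independent of $t$, such that $z-v\notin\ov{D_t}$ whenever $v\in\Gamma_t(z)$ and $0<|v|\le\rho$.
\end{itemize}
Together they say that, for the frozen data $(D_t,\Gamma_t)$, \emph{a constant input has only the constant solution among solutions with jumps at most $\rho$}. Indeed, (E) is the absence of jumps in such solutions. By Lemma \ref{time} below, (S) is the constancy of the continuous ones.

\begin{theorem}\label{T1}
Assume \textup{(S)} and \textup{(E)}.
\begin{itemize}
\item[\textup{(i)}] There are $\delta^*\in(0,\infty]$ and a nondecreasing $m:[0,\delta^*)\to[0,\infty)$ with $m(0)=m(0^+)=0$ such that, for every input $w\in\mathcal D^{\delta^*}$, the Skorohod problem for $(D,\Gamma,w)$ has a solution with
\begin{equation}\label{jump}
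|\Delta\lambda_t|\le m(|\Delta w_t|)\qquad\text{for all }t.
\end{equation}
\item[\textup{(ii)}] The open sets $D_t$ have finite Betti numbers, and the Euler characteristic $\chi(D_t)$ does not depend on $t$. If it is nonzero, then \textup{(i)} holds with $\delta^*=\infty$, so every input has a solution.
\end{itemize}
\end{theorem}

\subsection*{Pointwise conditions}
Let $\mathcal T_t(z)$ be the tangent cone of $\ov{D_t}$ at $z$, that is, the set of limits of $(z_k-z)/h_k$ with $z_k\in\ov{D_t}$ and $h_k\downarrow0$. A unit vector $n$ is an \emph{inward normal} at $z\in\partial D_t$ if the open ball $B_\varrho(z-\varrho n)$ misses $D_t$ for some $\varrho>0$. A boundary point need not have one. We shall use a transversality condition and an inwardness condition.
\begin{itemize}
\item[(T)] $(-\Gamma_t(z))\cap\mathcal T_t(z)=\{0\}$ for every $z\in\partial D_t$.
\item[(I)] For every inward normal $n$ at $z\in\partial D_t$, some $\gamma\in\Gamma^1_t(z)$ has $\ip n\gamma\ge0$.
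\end{itemize}
In an orthant, (T) together with \eqref{pointed} is the completely-$\mathcal S$ condition.

\begin{corollary}\label{C}
\textup{(i)} Suppose that, for some $c\in[0,1)$ and $\rho_0>0$,
\begin{equation}\label{c}
\ip{\gamma}{z-y}\le c|z-y|\qquad\text{for }(t,z,\gamma)\in G,\ y\in\ov{D_t},\ |y-z|\le\rho_0 .
\end{equation}
Then Theorem \ref{T1} applies, and $m(r)\le r/\sqrt{1-c^2}$ for small $r$.

\textup{(ii)} If every $D_t$ is convex and \textup{(T)} holds, then every input has a solution.
\end{corollary}

For continuous inputs less is needed.

\begin{theorem}\label{T2}
Assume \textup{(S)} and \textup{(I)}. Then every continuous input has a continuous solution. As $w$ ranges over a compact set of continuous inputs, the triples $(w,x,\lambda)$ formed with all continuous solutions make up a compact set in the uniform norm. Conditions \textup{(S)} and \textup{(I)} hold under \textup{(T)}, and also under the hypotheses of Theorem \ref{T1}.
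\end{theorem}

Call $(D,\Gamma)$ \emph{locally solvable} if, for every $s\in[0,T)$ and every continuous $w$ on $[s,T]$ with $w_s\in\ov{D_s}$, there is a continuous solution on some interval $[s,s']$, $s'>s$.

\begin{theorem}\label{T3}
Local solvability implies \textup{(I)} for all $t<T$. Suppose moreover that, for every $t$, the set $D_t$ is the interior of its closure and $\Gamma^1_t(z)=\{\gamma_t(z)\}$ with $\gamma_t$ Lipschitz on $\partial D_t$. Then $(D,\Gamma)$ is locally solvable if and only if \textup{(S)} and \textup{(I)} hold for all $t<T$.
\end{theorem}

\begin{remark}
Besides \eqref{l}--\eqref{closed}, Theorem 1.2 of \cite{NO} assumes a uniform exterior sphere condition, Hausdorff continuity of the cones, a $(\delta_0,h_0)$-property of good projections, and
\[
\inf_{s,z}a_{s,z}>0,\qquad e=\sup_{s,z}\frac{c_{s,z}}{a_{s,z}^2\vee a_{s,z}/2}<1 .
\]
Here $c_{s,z}$ is the best constant in \eqref{c} near $(s,z)$, and $a_{s,z}\le1$ is the cosine of the half-angle of the narrowest circular cone containing the nearby directions of reflection. The bound on $e$ alone gives \eqref{c} with $c=e$. Corollary \ref{C} thus deletes the first three of these assumptions and removes the denominator from the last. If good projections are known to exist, then the quantities constructed in \eqref{m} satisfy $\delta^*\ge\delta_0$ and $m(r)\le h_0r$ for $r<\delta_0$. Hence the jump bounds stated in \cite{NO} are recovered too.

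For bounded domains, \eqref{c} also follows from the exterior cone condition of \cite{LO}, from prox-regularity in \cite{GKV}, and from conditions (A2) and (A5)(i) of \cite{KW}. The papers \cite{LO,GKV} prove uniqueness results as well. We make no claim about uniqueness.
\end{remark}

\begin{remark}
The Appendix shows that $c=1$ cannot be allowed in \eqref{c}. It also shows that neither \eqref{pointed} nor $\chi\ne0$ can be omitted from Theorem \ref{T1}, and that (T) cannot replace (E) there. We do not characterize solvability for general cones: Example \ref{E5} shows, in a half-space, that (S) need not be necessary when the cones are set-valued and only H\"older continuous.
\end{remark}

Finally, we extend \cite[Theorem 1.9]{NO}.

\begin{theorem}\label{T4}
Assume \textup{(S)} and \textup{(I)}. Let $b:\ov D\to\R^d$ and $\sigma:\ov D\to\R^{d\times d'}$ be continuous, and let $\hat z\in\ov{D_0}$. On some filtered probability space there are a $d'$-dimensional Wiener process $W$ and a continuous adapted pair $(X,\Lambda)$ which almost surely solves the Skorohod problem with input
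\[
\hat z+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s .
\]
\end{theorem}

Section \ref{outline} describes the method. Section \ref{prel} contains the geometry, Section \ref{est} the a priori estimate, and Section \ref{conv} the approximation scheme. The theorems are proved in Section \ref{proofs}.

\section{Outline of the proofs and sources of the ideas}\label{outline}

\subsection*{Projections}
A jump of the input to a point $y\notin\ov{D_t}$ calls for a \emph{projection} of $y$, meaning a point $z\in\partial D_t$ with $z-y\in\Gamma_t(z)$. Condition (E) says that points of $\ov{D_t}$ have no short nontrivial projections. A degree argument then shows that nearby exterior points must have one. This is a nonlinear analogue of the fact that a linear complementarity problem which is uniquely solvable for nonnegative data is solvable for all data; see \cite{Cot}. We treat set-valued directions through approximate selections, as in Cellina and Lasota \cite{CL}.

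Distant points require a Poincar\'e--Hopf formula. Such formulas are known for normal cones of various nonsmooth sets; see, for example, \cite{Cor}. We derive one from (E) alone, using the alternating trace argument of Atiyah and Bott \cite{AB}.

\subsection*{A priori estimates and compactness}
The bound $e<1$ serves in \cite{Co,NO} to close a quadratic inequality. We argue by compactness instead. If a nearly constant input produced a fixed amount of variation, then parametrizing by that variation would give, in the limit, a curve forbidden by (S). Running the constraint on its own clock is an idea familiar from Kurtz's controlled martingale problems; see \cite{CK}. The discrete scheme is that of \cite{Co,NO}, and the identification of its limit is close to the closure theorems in \cite{Co,Ra}. Lemma \ref{aim} uses the proximal aiming technique of \cite{CLSW}.

\subsection*{Necessity}
To obtain an input without a solution from a sliding curve, we let the input sweep out small balls many times. The correction is then forced to follow the curve so closely that some sweep leaves the domain.

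\section{Preliminaries}\label{prel}

\subsection{Cones and a change of time}
By \eqref{l}, the function $(t,y)\mapsto\dist(y,D_t)$ is continuous and $\ov D=\{(t,z):z\in\ov{D_t}\}$ is compact. Hence $G$ is compact. Let $G_\eta$ be the set of triples $(t,z,\gamma)$ with $t\in[0,T]$ and $|\gamma|=1$ whose distance from $G$, in the norm $|t|+|z|+|\gamma|$, is at most $\eta$. For every $(t,z)\in[0,T]\times\R^d$ put
\[
U_t(z)=\{u\in\R^d:\ip u\gamma>0\text{ for all }\gamma\in\Gamma^1_t(z)\}.
\]

\begin{lemma}\label{sep}
The set $U_t(z)$ is nonempty, and $v\in\Gamma_t(z)$ if and only if $\ip uv\ge0$ for all $u\in U_t(z)$. For each $u\in U_t(z)$ there is $\beta>0$ such that
\[
\ip u{\gamma'}\ge\beta\qquad\text{whenever }(t',z',\gamma')\in G_\beta\text{ and }|t'-t|+|z'-z|\le\beta .
\]
\end{lemma}

\begin{proof}
The set $U_t(z)$ is the interior of the dual cone of $\Gamma_t(z)$. By \eqref{pointed} it is nonempty, hence dense in the dual cone, and the bipolar theorem gives the first assertion. If the second failed for every $\beta=1/k$, a limit would be a triple $(t,z,\gamma)\in G$ with $\ip u\gamma\le0$.
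\end{proof}

For $z\in\partial D_t$ let $K_t(z)=\co\Gamma^1_t(z)$, the convex hull. By Lemma \ref{sep}, its elements are nonzero vectors of $\Gamma_t(z)$ of length at most one. By Carath\'eodory's theorem, $\widehat G=\{(t,z,v):z\in\partial D_t,\ v\in K_t(z)\}$ is compact.

\begin{lemma}\label{time}
Let $x=w+\lambda$, where $w,\lambda$ are c\`adl\`ag and $\lambda$ has bounded variation. Let $\gamma=d\lambda/d|\lambda|$ and $\ell=|\lambda|_{s'}-|\lambda|_s>0$. For $0\le r\le\ell$ put
\[
\tau(r)=\inf\{t\ge s:|\lambda|_t-|\lambda|_s\ge r\},\qquad y(r)=x_s+\int_0^r\gamma_{\tau(q)}\,dq .
\]
Then $\tau$ carries Lebesgue measure on $(0,\ell]$ to $d|\lambda|$ on $(s,s']$, and
\[
|y(r)-x_{\tau(r)}|\le\|w\|_{s,s'}+|\Delta\lambda_{\tau(r)}|,\qquad 0<r\le\ell .
\]
\end{lemma}

\begin{proof}
Put $A_t=|\lambda|_t-|\lambda|_s$. Then $\tau(r)\le t$ if and only if $r\le A_t$. This gives the first claim and the identity $y(A_t)=x_s+\lambda_t-\lambda_s$. The estimate follows because $y$ is $1$-Lipschitz and $A_{\tau(r)^-}\le r\le A_{\tau(r)}$.
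\end{proof}

\begin{lemma}\label{TSI}
Condition \textup{(T)} implies \textup{(S)} and \textup{(I)}.
\end{lemma}

\begin{proof}
Fix $t$. A Lipschitz curve in $\partial D_t$ has $-\dot y\in\mathcal T_t(y)$ almost everywhere, which gives (S).

For $q\in\R^d$ let $F(q)$ be the convex hull of the union of the sets $\Gamma^1_t(p)$, where $p$ runs over the points of $\partial D_t$ nearest to $q$. The map $F$ is bounded, has closed graph and nonempty compact convex values, and equals $K_t$ on $\partial D_t$. Hence $\dot\xi\in F(\xi)$ has a global solution from every initial point \cite[Chapter 2]{AC}. A solution starting in $D_t$ stays there. Otherwise let $p=\xi(r_0)$ be its first boundary point. As $h\downarrow0$, the quotients $(\xi(r_0)-\xi(r_0-h))/h$ have a limit point $v\in K_t(p)$, and $-v\in\mathcal T_t(p)$, contrary to (T).

Suppose that (I) fails at $z$ for a normal $n$ with exterior ball $B_\varrho(z-\varrho n)$. Then for some $\beta>0$ we have $\ip nv\le-\beta$ for all $v\in F(q)$ and all $q$ near $z$. Start solutions at points of $D_t$ tending to $z$ and evaluate them at a small time $r$. A limit point $q\in\ov{D_t}$ satisfies $|q-z|\le r$ and $\ip n{q-z}\le-\beta r$. Thus $|q-z+\varrho n|^2\le\varrho^2-2\varrho\beta r+r^2<\varrho^2$ for small $r$, a contradiction.
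\end{proof}

\subsection{Existence of projections}
Fix $t$. A smooth map $g:\R^d\to\R^d$ is an \emph{$\eta$-selection} if
\[
g(z)\in\co\bigcup_{|z'-z|\le\eta}\Gamma^1_t(z')\qquad\text{for all }z\in\partial D_t .
\]
A partition of unity gives an $\eta$-selection for each $\eta>0$. The $\eta$-selections form a convex set, which shrinks with $\eta$. If $g_k$ is a $1/k$-selection and $\partial D_t\ni z_k\to z$, then all limit points of $g_k(z_k)$ lie in $K_t(z)$, by \eqref{closed} and Carath\'eodory's theorem. Consequently:
\begin{equation}\label{avoid}
\parbox{0.82\textwidth}{a closed subset of $\partial D_t\times\R^d$ which misses the graph of $K_t$ also misses the graphs of all $\eta$-selections, once $\eta$ is small enough.}
\end{equation}
In particular, for small $\eta$ the Brouwer degree $\iota_t=\deg(-g,D_t,0)$ is defined and does not depend on the $\eta$-selection $g$.

Under (E), compactness of $\widehat G$ gives
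\[
\mu(r):=\min_{(t,z,v)\in\widehat G}\dist(z-rv,D_t)>0,\qquad 0<r\le\rho .
\]

\begin{lemma}\label{proj}
Assume \textup{(E)} and let $y\notin\ov{D_t}$.
\begin{itemize}
\item[\textup{(i)}] If $0<r\le\rho$ and $\dist(y,D_t)<\mu(r)$, then $y$ has a projection $z$ with $|z-y|\le r$.
\item[\textup{(ii)}] If $\iota_t\ne0$, then $y$ has a projection.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Suppose not, and choose $p\in D_t$ with $|p-y|<\mu(r)$. Consider the polygonal path of parameters $(s,q)$ through
\[
(0,p),\quad(r,p),\quad(r,y),\quad(0,y).
\]
Along this path, $z-sv\ne q$ for all $z\in\partial D_t$ and $v\in K_t(z)$. On the first segment this follows from (E) and $p\in D_t$. On the second it follows from the definition of $\mu(r)$, and on the third it is our supposition. By \eqref{avoid} the same holds with $v=g(z)$ for a suitable selection $g$. Hence $\deg(\mathrm{id}-sg,D_t,q)$ is constant along the path. But it equals $1$ at $(0,p)$ and $0$ at $(0,y)$.

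(ii) If $y$ has no projection, then $(1-s)(z-y)-sv\ne0$ for $z\in\partial D_t$, $v\in K_t(z)$ and $s\in[0,1]$. By \eqref{avoid} and homotopy invariance, $\iota_t=\deg(\mathrm{id}-y,D_t,0)=0$.
\end{proof}

The projections of a point form a compact set. Let $\pi_t(y)$ be a nearest one, when one exists, and put $\pi_t(y)=y$ for $y\in\ov{D_t}$. Let $\delta^*$ be the supremum of those $\delta$ such that $\pi_t(y)$ exists for all $t,y$ with $\dist(y,D_t)<\delta$. For $r<\delta^*$ put
\begin{equation}\label{m}
m(r)=\lim_{r'\downarrow r}\ \sup\{|\pi_t(y)-y|:t\in[0,T],\ \dist(y,D_t)\le r'\}.
\end{equation}
This function is finite, nondecreasing and right continuous. Under (E), Lemma \ref{proj}(i) gives $\delta^*>0$ and $m(0)=0$.

\subsection{The Euler characteristic}

\begin{lemma}\label{euler}
Under \textup{(E)}, the Betti numbers of $D_t$ are finite and $\iota_t=\chi(D_t)$. This number does not depend on $t$.
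\end{lemma}

\begin{proof}
Write $\Omega=D_t$ and $\eps=\mu(\rho)/2$. By \eqref{avoid}, choose $\eta$ so that every $\eta$-selection satisfies
\begin{equation}\label{far}
\dist(z-\rho g(z),\Omega)>\eps\qquad\text{for }z\in\partial\Omega .
\end{equation}
Fix one, put $\phi=\mathrm{id}-\rho g$, and take $\psi\in C_c^\infty(B_\eps(0))$ with integral one. Let $\mathcal H$ be the space of complex differential forms on $\Omega$ with $L^2$ coefficients, extended by zero outside $\Omega$. Let $\mathcal A\subset\mathcal H$ be the complex of smooth forms with compact support in $\Omega$; its cohomology is $H_c^*(\Omega)$. Define
\[
P\omega=\phi^*(\psi*\omega)|_\Omega ,\qquad\omega\in\mathcal H .
\]
By \eqref{far}, the set $\{z\in\ov\Omega:\dist(\phi(z),\Omega)\le\eps\}$ is a compact subset of $\Omega$. Thus $P\mathcal H\subset\mathcal A$, and on $\mathcal A$ the operator $P$ commutes with the exterior derivative.

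\emph{Step 1: $P$ induces the identity on $H_c^*(\Omega)$.} Let $\omega\in\mathcal A$ be closed, with support $C$. Averaging the homotopy formula for translations gives a smooth primitive of $\psi*\omega-\omega$ supported within distance $\eps$ of $C$. So $P\omega$ is cohomologous in $\mathcal A$ to $\phi^*\omega|_\Omega$. By (E) and \eqref{avoid} there is an $\eta$-selection $g'$ with $z-sg'(z)\notin C$ for all $z\in\partial\Omega$ and $s\in[0,\rho]$. The linear homotopies from $\phi$ to $\mathrm{id}-\rho g'$, and from there to $\mathrm{id}$, keep the image of $\partial\Omega$ away from $C$; for the first one use \eqref{far}. The homotopy formula therefore gives a primitive of $\phi^*\omega|_\Omega-\omega$ in $\mathcal A$.

\emph{Step 2: the alternating trace is a degree.} On $k$-forms, $P$ is an integral operator $P_k$ with kernel $\psi(\phi(z)-y)\bigwedge^k\phi'(z)^{\mathsf T}$. This is the restriction to $\Omega\times\Omega$ of a smooth compactly supported kernel. Expanding the latter in a Fourier series on a large cube shows that $P_k$ is of trace class, with trace obtained by integrating over the diagonal. Since $\sum_k(-1)^k\tr\bigwedge^kA=\det(I-A)$,
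\begin{equation}\label{trace}
\sum_k(-1)^k\tr P_k=\int_\Omega\psi(\phi(z)-z)\det(I-\phi'(z))\,dz=(-1)^d\iota_t .
\end{equation}
The last equality is the integral formula for the degree of $\phi-\mathrm{id}=-\rho g$. It applies because $|\phi(z)-z|>\eps$ on $\partial\Omega$.

\emph{Step 3: the alternating trace is an Euler characteristic.} Let $\zeta\in\mathbb C\setminus\{0\}$ and $Q=(P-\zeta)^N$. As $P$ is compact, for large $N$ we have $\mathcal H=E_\zeta\oplus Q\mathcal H$, where $E_\zeta=\ker Q$ is finite dimensional and $Q$ is bijective on $Q\mathcal H$. The operator $Q-(-\zeta)^N$ maps $\mathcal H$ into $\mathcal A$, so $\omega\in\mathcal A$ if and only if $Q\omega\in\mathcal A$. It follows that $\mathcal A=E_\zeta\oplus Q\mathcal A$ as complexes, and that $Q$ is bijective on $Q\mathcal A$.

By Step 1, $Q$ acts on cohomology as $(1-\zeta)^N$. Hence $E_\zeta$ is acyclic for $\zeta\ne1$, while $E_1$ has cohomology $H_c^*(\Omega)$, which is therefore finite dimensional. By Lidskii's theorem \cite{Si}, the trace is the sum of the eigenvalues counted with algebraic multiplicity. Writing $E_\zeta^k$ for the $k$-forms in $E_\zeta$, we obtain
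\[
\sum_k(-1)^k\tr P_k=\sum_{\zeta\ne0}\zeta\sum_k(-1)^k\dim E_\zeta^k=\sum_k(-1)^k\dim H_c^k(\Omega).
\]
By Poincar\'e duality, $H^{d-k}(\Omega)\cong H_c^k(\Omega)^*$, so the last sum is $(-1)^d\chi(\Omega)$. With \eqref{trace} this gives $\iota_t=\chi(D_t)$.

\emph{Step 4: $\iota_t$ is locally constant.} By \eqref{avoid} we may take $g$ such that the segment $[g(z),v]$ misses $0$ for all $z\in\partial D_t$ and $v\in K_t(z)$. By compactness the same holds for all $(t',z,v)\in\widehat G$ with $t'$ near $t$. Hence $\iota_{t'}=\deg(-g,D_{t'},0)$. The zeros of $g$ in $\ov{D_t}$ form a compact set $Z\subset D_t$, and its other zeros are at positive distance from $\ov{D_t}$. For $t'$ near $t$, openness of $D$ gives $Z\subset D_{t'}$, and \eqref{l} excludes other zeros from $\ov{D_{t'}}$. By excision, $\iota_{t'}=\iota_t$.
\end{proof}

\section{Estimates for exact and approximate solutions}\label{est}

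Call $(x,\lambda)$ an \emph{$\eta$-solution} for $w$ if $\lambda$ is c\`adl\`ag of bounded variation, $\lambda_0=0$, $x=w+\lambda$, and
\[
\dist(x_t,D_t)\le\eta\ \text{ for all }t,\qquad (t,x_t,\gamma_t)\in G_\eta\quad d|\lambda|\text{-a.e.},
\]
where $\gamma=d\lambda/d|\lambda|$. The $0$-solutions are the solutions of Definition \ref{def}.

\begin{lemma}\label{curve}
Assume \textup{(S)}. For each $\eps>0$ there is $\eta>0$ such that no $t\in[0,T]$ and no Lipschitz curve $y:[0,\eps]\to\R^d$ satisfy $(t,y,\dot y)\in G_\eta$ almost everywhere.
\end{lemma}

\begin{proof}
Otherwise there are $t_n$ and $y^n$ with $(t_n,y^n,\dot y^n)\in G_{1/n}$ almost everywhere. These curves are uniformly bounded and have unit speed, so we may assume that $t_n\to t$ and $y^n\to y$ uniformly. Let $y$ be differentiable at $r\in(0,\eps)$, and let $u\in U_t(y(r))$. By Lemma \ref{sep}, $\ip u{\dot y^n}\ge\beta>0$ almost everywhere in a fixed neighborhood of $r$, for all large $n$. Hence $\ip u{\dot y(r)}\ge\beta$. As $u$ was arbitrary, $\dot y(r)\in\Gamma_t(y(r))\setminus\{0\}$. So $y$ is a nonconstant curve in $\partial D_t$ which violates (S).
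\end{proof}

\begin{lemma}\label{osc}
Assume \textup{(S)}. For each $\eps>0$ there is $\eta>0$ with the following property. If $(x,\lambda)$ is an $\eta$-solution for $w$, and
\[
0\le s'-s\le\eta,\qquad\|w\|_{s,s'}\le\eta,\qquad\sup_{s<t\le s'}|\Delta\lambda_t|\le\eta,
\]
then $|\lambda|_{s'}-|\lambda|_s<\eps$.
\end{lemma}

\begin{proof}
The curve $y$ of Lemma \ref{time} has length $|\lambda|_{s'}-|\lambda|_s$. For almost every $r$ we have $(\tau(r),x_{\tau(r)},\dot y(r))\in G_\eta$, $|\tau(r)-s|\le\eta$ and $|y(r)-x_{\tau(r)}|\le2\eta$. Thus $(s,y,\dot y)\in G_{4\eta}$ almost everywhere, and Lemma \ref{curve} applies.
\end{proof}

\section{Convergence and approximation}\label{conv}

\subsection{Convergence of approximate solutions}

\begin{theorem}\label{limit}
Assume \textup{(S)}. Let $0<\delta\le\infty$, and let $m:[0,\delta)\to[0,\infty)$ be nondecreasing and right continuous with $m(0)=0$. Let inputs $w^n$ converge uniformly to $w\in\mathcal D^\delta$. Suppose that $(x^n,\lambda^n)$ is an $\eta_n$-solution for $w^n$, where $\eta_n\to0$, and that
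\begin{equation}\label{jn}
|\Delta\lambda^n_t|\le m(|\Delta w_t|+\eta_n)\qquad\text{for all }t .
\end{equation}
Then a subsequence converges uniformly to a solution for $w$ which satisfies \eqref{jump}.
\end{theorem}

\begin{proof}
Given $\eps>0$, take $\eta$ from Lemma \ref{osc}, and then $\kappa>0$ with $2\kappa<\eta\wedge\delta$ and $m(2\kappa)\le\eta$. Choose a partition $0=s_0<\dots<s_J=T$ of mesh at most $\eta$ such that $w$ oscillates by at most $\kappa$ on each $[s_j,s_{j+1})$. For large $n$, Lemma \ref{osc} applies on $[s_j,s']$ for all $s'\in(s_j,s_{j+1})$. Therefore
\[
d|\lambda^n|\big((s_j,s_{j+1})\big)\le\eps .
\]
The jumps at the points $s_j$ are uniformly bounded by \eqref{jn}. So $\sup_n|\lambda^n|_T<\infty$, and all but finitely many $\lambda^n$ lie within $\eps$ of a bounded set of step functions on this partition. The sequence is thus totally bounded in the uniform norm. Along a subsequence, $\lambda^n$ converges uniformly to a c\`adl\`ag $\lambda$ of bounded variation with $\lambda_0=0$. Then $x=w+\lambda$ satisfies $x_t\in\ov{D_t}$, and \eqref{jump} holds.

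It remains to show that $(t,x_t,\gamma_t)\in G$ for $d|\lambda|$-almost every $t$, where $\gamma=d\lambda/d|\lambda|$.

\emph{Case 1: $\Delta\lambda_t\ne0$.} For large $n$ the triple $(t,x^n_t,\Delta\lambda^n_t/|\Delta\lambda^n_t|)$ belongs to $G_{\eta_n}$, and it converges to $(t,x_t,\gamma_t)$.

\emph{Case 2: $t\in(0,T)$ and $x$ is continuous at $t$.} By differentiation of measures we may assume that $|\gamma_t|=1$ and that $\gamma_t$ is the limit of $d\lambda(V)/d|\lambda|(V)$ as intervals $V$ centered at $t$ shrink. Let $u\in U_t(x_t)$. By Lemma \ref{sep}, $\ip u{\lambda^n}$ is nondecreasing on a fixed neighborhood of $t$ for all large $n$. The same is then true of $\ip u\lambda$, so $\ip u{\gamma_t}\ge0$. Hence $\gamma_t\in\Gamma^1_t(x_t)$, and in particular $x_t\in\partial D_t$.

The remaining times form a countable set containing no atom of $d|\lambda|$.
\end{proof}

\subsection{The approximating problems}\label{scheme}
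When (E) is not assumed, the following substitute for projections is available.

\begin{lemma}\label{aim}
Assume \textup{(S)} and \textup{(I)}. For each $\eta>0$ there is $\delta>0$ such that, whenever $0<\dist(y,D_t)\le\delta$, some $z\in\partial D_t$ satisfies
\[
|z-y|\le\eta,\qquad\Big(t,z,\frac{z-y}{|z-y|}\Big)\in G_\eta .
\]
\end{lemma}

\begin{proof}
Suppose that the conclusion fails for $(t_n,y_n)$, where $0<d_n=\dist(y_n,D_{t_n})\to0$. We may assume that $(t_n,y_n)\to(t,z)$. Build a unit speed polygon $\xi^n$ from $y_n$, with edges of length $1/n$, as follows. At a vertex $q\notin\ov{D_{t_n}}$, take a nearest point $p\in\ov{D_{t_n}}$. Then $(p-q)/|p-q|$ is an inward normal at $p$. By (I) we can leave $q$ in a direction $\gamma\in\Gamma^1_{t_n}(p)$ with $\ip\gamma{p-q}\ge0$. Stop on first meeting $\ov{D_{t_n}}$, or after $n$ edges.

Since $|q+\gamma/n-p|^2\le|q-p|^2+n^{-2}$, every vertex is within $(d_n^2+1/n)^{1/2}$ of $D_{t_n}$. Thus $(t_n,\xi^n,\dot\xi^n)\in G_{\eta_n}$ almost everywhere, with $\eta_n\to0$. By Lemma \ref{curve}, the length of $\xi^n$ tends to zero. For large $n$ the polygon therefore ends at a point $z_n\in\partial D_{t_n}$, and $|z_n-y_n|\to0$. For each $u\in U_t(z)$, Lemma \ref{sep} gives $\ip u{z_n-y_n}\ge0$ for large $n$. So every limit point of $(z_n-y_n)/|z_n-y_n|$ belongs to $\Gamma^1_t(z)$. Hence $z_n$ has the required properties for large $n$, a contradiction.
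\end{proof}

Given an input $w$ and $\eps>0$, choose a partition $0=\tau_0<\dots<\tau_N=T$ with
\[
|w_t-w_{\tau_{k-1}}|+l(\tau_k-\tau_{k-1})\le\eps\qquad\text{for }\tau_{k-1}\le t<\tau_k .
\]
Let $\lambda$ be constant on each $[\tau_{k-1},\tau_k)$, with $\lambda_0=0$ and
\begin{equation}\label{step}
y_k=w_{\tau_k}+\lambda_{\tau_{k-1}},\qquad \lambda_{\tau_k}=\lambda_{\tau_{k-1}}+z_k-y_k .
\end{equation}
Here $z_k=y_k$ if $y_k\in\ov{D_{\tau_k}}$, and otherwise $z_k$ is a point of $\partial D_{\tau_k}$ to be specified. For $x=w+\lambda$ we have $x_{\tau_k}=z_k$. By induction,
\begin{equation}\label{stepest}
\dist(y_k,D_{\tau_k})\le|\Delta w_{\tau_k}|+\eps,\qquad\dist(x_t,D_t)\le\eps\quad\text{for all }t .
\end{equation}

\section{Proofs of the main results}\label{proofs}

\begin{proof}[Proof of Theorem \ref{T1}]
Take $\delta^*$ and $m$ as in \eqref{m}, and let $w\in\mathcal D^{\delta^*}$. Run the scheme \eqref{step} with $\eps=1/n$ and $z_k=\pi_{\tau_k}(y_k)$. By \eqref{stepest} this is possible for large $n$, and it gives a $1/n$-solution satisfying \eqref{jn}. Theorem \ref{limit} proves (i). Part (ii) follows from Lemmas \ref{euler} and \ref{proj}(ii).
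\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(i) Taking $y=z-s\gamma$ in \eqref{c} gives (E) with $\rho=\rho_0$. Letting $y\to z$ gives (T), and hence (S). Let $z$ be a projection of a point $q$, with $s=|z-q|\le\rho_0/2$, and let $y\in\ov{D_t}$ be nearest to $q$. Then $|y-z|\le\rho_0$, so
\[
\dist(q,D_t)^2\ge|z-y|^2-2cs|z-y|+s^2\ge(1-c^2)s^2 .
\]
Since $m(0^+)=0$, this proves the bound on $m$.

(ii) By convexity, $z-v\in\ov{D_t}$ implies $-v\in\mathcal T_t(z)$. So (T) gives (E) as well as (S), and $\chi(D_t)=1$.
\end{proof}

We next prove the first assertion of Theorem \ref{T3}, which is also needed for Theorem \ref{T2}.

\begin{lemma}\label{necI}
Local solvability implies \textup{(I)} at every time $s<T$.
\end{lemma}

\begin{proof}
Suppose that (I) fails at $(s,z)$ for a normal $n$ with exterior ball $B_\varrho(z-\varrho n)$. Then $-n\in U_s(z)$; let $\beta\le1$ be given by Lemma \ref{sep}. Choose a continuous function $f$ with $f_s=0$ and $\beta f_t/2>l(t-s)$ for $t>s$. Let $(x,\lambda)$ be a solution, started at time $s$, for $w_t=z-f_tn$. For $t>s$ close to $s$, the vector $v=x_t-z$ satisfies
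\[
\ip nv\le-f_t-\beta|\lambda|_t\le-\beta|v|,\qquad f_t\le|v|\le\varrho\beta .
\]
Therefore $|v+\varrho n|^2\le\varrho^2-\varrho\beta|v|\le(\varrho-\beta|v|/2)^2$. This gives $\dist(x_t,D_s)\ge\beta f_t/2>l(t-s)$, which contradicts $x_t\in\ov{D_t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $w$ be continuous. Take $\delta$ from Lemma \ref{aim} with $\eta=1/n$. Run the scheme \eqref{step} with $\eps=\delta\wedge(1/n)$, choosing $z_k$ by that lemma. The result is a $1/n$-solution with jumps at most $1/n$. Theorem \ref{limit}, with $m(r)=r$, gives a continuous solution. The same theorem, applied to exact continuous solutions for a convergent sequence of inputs, gives compactness.

Condition (T) implies (S) and (I) by Lemma \ref{TSI}. If (S) and (E) hold, then Theorem \ref{T1} shows that the frozen data $(D_t,\Gamma_t)$ are locally solvable for each $t$. Lemma \ref{necI} then gives (I).
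\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Sufficiency follows from Theorem \ref{T2}, applied on intervals $[s,s']$ with $s'<T$. In view of Lemma \ref{necI}, it remains to construct an input without a continuous solution when (S) fails at a time $s<T$.

After translations we may take $s=0$ and assume, using Lemma \ref{time}, that there is a curve $y:[0,\ell]\to\partial D_0$ with $\ell>0$, $y(0)=0$ and $\dot y=\gamma_0(y)$. Extend $\gamma_0$ to an $L$-Lipschitz map $g$ on $\R^d$, with $L>0$. Put $r_k=2^{-k}$. The continuous function
\[
z\longmapsto\max_{|q-z|\le r_k/2}\dist(q,D_0)
\]
is positive on $\partial D_0$, because $D_0$ is the interior of its closure. Let $4\kappa_k>0$ be its minimum there. By \eqref{l} and the compactness of $G$, we can choose $T>t_1>t_2>\cdots\to0$ such that
\[
l(t_k)\le\kappa_k,\qquad|\gamma_t(z)-g(z)|\le Lr_k\quad\text{for }t\le t_k,\ z\in\partial D_t .
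\]
Take a loop based at $0$ which lies in $\ov{B_{r_k}(0)}$ and passes within $\kappa_k$ of every point of this ball. On $[t_{k+1},t_k]$ let $w$ run through this loop at least $1/\kappa_k$ times. Put $w_0=0$ and $w=0$ on $[t_1,T]$. Then $w$ is continuous, and $|w|\le r_k$ on $[0,t_k]$.

Suppose that $(x,\lambda)$ is a continuous solution on some interval $[0,s']$. Fix $k$ so large that
\[
t_k\le s',\qquad|\lambda|_{t_k}\le\ell\wedge1,\qquad e^{L|\lambda|_{t_k}}-1\le1/4 .
\]
For $t\le t_k$ put $E_t=|\lambda_t-y(|\lambda|_t)|$. Since $|\lambda|$ is continuous,
\[
E_t\le\int_0^t\big|\gamma_u(x_u)-g(y(|\lambda|_u))\big|\,d|\lambda|_u\le L\int_0^t(2r_k+E_u)\,d|\lambda|_u .
\]
Gronwall's inequality gives $E_t\le2r_k(e^{L|\lambda|_t}-1)\le r_k/2$.

During one of the loops in $[t_{k+1},t_k]$, the variation of $\lambda$ is at most $\kappa_k$. Let this loop begin at time $u$. Choose $q$ with $|q-y(|\lambda|_u)|\le r_k/2$ and $\dist(q,D_0)\ge4\kappa_k$. Then $|q-\lambda_u|\le r_k$, so $|w_t-(q-\lambda_u)|\le\kappa_k$ at some time $t$ of the loop. Hence $|x_t-q|\le2\kappa_k$, and $\dist(x_t,D_0)\ge2\kappa_k>l(t_k)$. This contradicts $x_t\in\ov{D_t}$.
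\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
On any closed subinterval of $[0,T]$, the map sending a continuous input to its set of continuous solutions is upper semicontinuous with nonempty compact values, by Theorem \ref{T2}. By the Kuratowski--Ryll-Nardzewski theorem it has a Borel selection.

Let $W$ be a Wiener process with filtration $(\mathcal F_t)$. Put $t_k=kT2^{-n}$, and write $[s]$ for the largest $t_k\le s$. Starting from $X^n_0=\hat z$, let $X^n$ on $[t_k,t_{k+1}]$ be the selected solution for the input
\[
X^n_{t_k}+b(t_k,X^n_{t_k})(t-t_k)+\sigma(t_k,X^n_{t_k})(W_t-W_{t_k}).
\]
The restriction of $X^n$ to $[0,t_k]$ is $\mathcal F_{t_k}$-measurable. The pair $(X^n,X^n-Z^n)$ solves the Skorohod problem for
\[
Z^n_t=\hat z+\int_0^tb([s],X^n_{[s]})\,ds+M^n_t,\qquad M^n_t=\int_0^t\sigma([s],X^n_{[s]})\,dW_s .
\]
The integrands are adapted and uniformly bounded, so $(Z^n,M^n,W)$ is tight in the space of continuous paths. By Theorem \ref{T2}, so is $(X^n,Z^n,M^n,W)$. Let $(X,Z,M,W)$ be a limit in law. The set of triples $(w,x,\lambda)$ in Theorem \ref{T2} is closed, so $(X,X-Z)$ almost surely solves the Skorohod problem for $Z$. Continuity of $b$ gives $Z_t=\hat z+\int_0^tb(s,X_s)\,ds+M_t$.

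Put $V=\binom MW$ and $S=\binom\sigma I$. The processes $V$ and $VV^{\mathsf T}-\int_0^\cdot SS^{\mathsf T}(s,X_s)\,ds$ are martingales in the filtration generated by $(X,Z,M,W)$. Indeed, fix dyadic multiples $s<t$ of $T$. For large $n$, the corresponding martingale identities hold for the approximations when tested against bounded continuous functions of the paths up to time $s$. They pass to the limit because fourth moments are uniformly bounded, and they extend to all $s<t$ by continuity. By L\'evy's theorem, $W$ is a Wiener process in this filtration. The covariations just identified show that $M-\int_0^\cdot\sigma(s,X_s)\,dW_s$ has zero quadratic variation, so it vanishes. Take $\Lambda=X-Z$.
\end{proof}

\appendix
\section{Appendix: Examples concerning the hypotheses}

All the data below are independent of time. Observe that if (E) holds for every $\rho$, then every solution for a continuous input is continuous.

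\begin{example}[The constant $c=1$]
In the unit disc, let $\gamma(z)=(-z_2,z_1)$. Then \eqref{c} holds with $c=1$, (I) holds, and (E) holds for every $\rho$. The boundary circle violates (S). By the proof of Theorem \ref{T3}, some continuous input has no solution at all.
\end{example}

\begin{example}[Euler characteristic zero]
In the annulus $\{1<|z|<2\}\subset\R^2$, let $\gamma$ be the inward normal rotated through $\pi/4$. Then \eqref{c} holds with $c<1$. The origin has no projection, since $\gamma(z)$ is never parallel to $z$. An input which rests at an interior point and then jumps to the origin therefore has no solution satisfying \eqref{jump}.
\end{example}

\begin{example}[Condition (T) and jumps]
Let the domain coincide near the origin with $\{z_1>0,\ z_2>-z_1^2\}$, and let $\Gamma(z)$ there be the ray through $(1,-z_1)$. Complete the data by a smooth boundary arc carrying a continuous, strictly inward direction. Then (T) holds. However, $(0,-\eps)$ has no projection in a fixed neighborhood of the origin, because $(s,\eps-s^2)$ is not parallel to $(1,-s)$, and $(0,s+\eps)$ is not parallel to $(1,0)$, for $s\ge0$. Inputs which rest at the origin and then jump to $(0,-\eps)$ show that the conclusion of Theorem \ref{T1}(i) fails.
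\end{example}

\begin{example}[A cone containing a line]
This is the processor sharing corner; compare \cite{Ra}. In the triangle $\{z_1,z_2>0,\ z_1+z_2<1\}$, use the directions $(1,-1)$ on $\{z_1=0\}$, $(-1,1)$ on $\{z_2=0\}$, and $(-1,-1)$ on the third side. Let $\Gamma(0)=\{v_1+v_2\ge0\}$, and at the other vertices use the cones generated by the adjacent directions. Then (S) holds, and (E) holds for every $\rho$.

Take $T=1$ and a continuous input with $w^1_t+w^2_t=(1-t)/2$, such that $w^1-w^2$ equals $0$ at time $0$ and $(-1)^k/k$ at time $1-2^{-k}$, $k\ge1$. A solution would be continuous and would satisfy $x^1_t+x^2_t=(1-t)/2$ for $t<1$. Hence $|x^1-x^2|\le2^{-k-1}$ at time $1-2^{-k}$, and $\lambda^1-\lambda^2$ would have infinite variation. So there is no solution.
\end{example}

\begin{example}[Solvability without (S)]\label{E5}
For explicit formulas we use the half-space $\{z_3>0\}\subset\R^3$. Let $\Gamma(z)$ be generated by the two vectors $(1,\pm|z_2|^{1/2},|z_2|^{1/2})$. The $z_1$-axis violates (S), both for $\Gamma$ and for every field of nonzero subcones. Given a continuous input, put $L_t=\sup_{s\le t}\max(-w^3_s,0)$ and
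\[
\lambda^\theta_t=\Big(\int_0^t|w^2_s+\theta L_s|^{-1/2}\,dL_s,\ \theta L_t,\ L_t\Big),\qquad|\theta|\le1 .
\]
The integral over $\theta\in[-1,1]$ of the first component at time $T$ is at most $4\int_0^TL_s^{-1/2}\,dL_s=8\sqrt{L_T}$. So $\lambda^\theta$ is finite for almost every $\theta$, and then $(w+\lambda^\theta,\lambda^\theta)$ is a continuous solution.
\end{example}

\end{document}
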